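\documentclass[reqno, oneside]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}

\theoremstyle{definition}
\newtheorem{nul}{}[section]
\newtheorem{dfn}[nul]{Definition}
\newtheorem{rmk}[nul]{Remark}
\newtheorem{cnstr}[nul]{Construction}
\newtheorem{ntn}[nul]{Notation}
\newtheorem{exm}[nul]{Example}

\theoremstyle{plain}
\newtheorem{thm}[nul]{Theorem}
\newtheorem{prop}[nul]{Proposition}
\newtheorem{lem}[nul]{Lemma}
\newtheorem{cor}[nul]{Corollary}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cyc}{cyc}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bE}{\mathbb{E}}
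\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rchi}{\widetilde{\chi}}

\begin{document}

\begin{abstract}
We extend Oliver's theorem on finite group actions on acyclic complexes from ordinary homology to an arbitrary homology theory $E$. A finite group fixes a point in every finite $E$-acyclic complex exactly when this follows from Smith theory, the Lefschetz formula and a count of orbits. For complex $K$-theory, the answer is Oliver's with his normal $p$-subgroup required to be cyclic. The proof uses the deflation maps on the Grothendieck groups of a $1$-semiadditive $\infty$-category.
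\end{abstract}

\title{The fixed point property at every chromatic height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be a finite group and $X$ a finite $G$-complex.\footnote{That is, a finite $G$-CW complex. All groups are finite.} If $G$ is cyclic and $X$ has the rational homology of a point, then the Lefschetz formula gives
\[
\chi(X^G)=1.
\]
If instead $G$ is a $q$-group for a prime $q$, then counting orbits of cells gives $\chi(X^G)\equiv\chi(X) \pmod q$. Smith theory supplies a third constraint: when a $p$-group acts on an $\F_p$-acyclic complex, its fixed set is again $\F_p$-acyclic. Applying the three along a normal series produces a fixed point theorem, and Oliver showed that there is no other.

\begin{thm}[Oliver \cite{Oliver}]\label{thm:oliver}
A group $G$ fixes a point in every finite $\F_p$-acyclic $G$-complex if and only if there are subgroups $P\trianglelefteq H\trianglelefteq G$ such that $P$ is a $p$-group, $H/P$ is cyclic, and $G/H$ has prime power order. The same holds for $\Z$-acyclic complexes, with $p$ allowed to be any prime.
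\end{thm}

Chromatic homotopy theory provides infinitely many notions of acyclicity between the rational one and the mod $p$ one. They are given by the Morava $K$-theories $K(n)$ at $p$, with $K(0)=H\Q$ and $K(\infty)=H\F_p$. Following work of Balmer--Sanders \cite{BS}, Smith's theorem was extended to these theories:

\begin{thm}[Barthel--Hausmann--Naumann--Nikolaus--Noel--Stapleton \cite{BHN}]\label{thm:smith}
Let $A$ be an abelian $p$-group of rank $r$, and let $n<\infty$. If $r\leq n$, then the fixed set of every finite $K(n)$-acyclic $A$-complex is $K(n-r)$-acyclic. If $r>n$, then there is such a complex whose fixed set is not rationally acyclic.
\end{thm}

Chromatic Smith theory has since been developed by Kuhn--Lloyd \cite{KL}, Balderrama--Kuhn \cite{BK} and Burklund--Hausmann--Levy--Meier \cite{BHLM}. It is natural to ask for the corresponding extension of Theorem \ref{thm:oliver}: which groups must fix a point in a finite complex that is acyclic for a given homology theory? As far as we know, this has not been answered even for complex $K$-theory. The classification of thick ideals does not decide it, because conditions on Euler characteristics do not pass to retracts. Nor does the usual construction of acyclic complexes help, since the cofiber of a self-map of even degree has Euler characteristic zero.

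We treat all homology theories at once. Let $E$ be a nonzero spectrum, and call a space $X$ \emph{$E$-acyclic} if $X\to *$ is an $E$-equivalence.

\begin{dfn}
A group $P$ is \emph{$E$-Smith} if $X^P$ is rationally acyclic for every finite $E$-acyclic $P$-complex $X$. A group is \emph{$E$-Lefschetz} if it has an $E$-Smith normal subgroup with cyclic quotient.
\end{dfn}

For instance, the $H\F_p$-Smith groups are the $p$-groups, and an abelian $p$-group is $K(n)$-Smith exactly when its rank is at most $n$. Write $O^q(G)$ for the smallest normal subgroup of $G$ of $q$-power index. We prove:

\begin{thm}\label{thm:main}
Let $E$ be a nonzero spectrum and $G$ a group. As $X$ ranges over the finite $E$-acyclic $G$-complexes, the integers $\chi(X^G)$ form a coset $1+m\Z$, for some $m=m_E(G)\geq 0$. Moreover:
\begin{enumerate}
\item $m=0$ if and only if $G$ is $E$-Lefschetz.
\item A prime $q$ divides $m$ if and only if $O^q(G)$ is $E$-Lefschetz.
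\item If $G$ is not $E$-Smith, then a finite complex $F$, possibly empty, is the fixed set of a finite $E$-acyclic $G$-complex if and only if $\chi(F)\in 1+m\Z$.
\end{enumerate}
\end{thm}

The Smith groups have prime power order, and we describe them in \S\ref{sub:smith}. The description is complete, so that Theorem \ref{thm:main} is explicit, for all $G$ when $E$ has height at most $1$, and for all $E$ when $G$ has abelian Sylow subgroups. We do not determine the nonabelian $K(n)$-Smith groups for $2\leq n<\infty$, which is a case of the Balmer spectrum problem of \cite{BS}. We also do not determine the exponents of the primes dividing $m$.

The proof, given in Section \ref{sec:fixed}, is based on an idea from Yuan's construction of a height $1$ semiadditive structure on the $p$-complete sphere \cite{Yuan}. If $\cC$ has colimits over finite groupoids, then the $K$-theory of $\Fun(BG,\cC)$ is covariant in all homomorphisms of groups, including the surjective ones. Yuan applies this to finite sets, obtaining the Burnside ring with its \emph{deflations}. We map the Burnside ring to the analogous ring for a category of height $k$. The map does not respect deflations, and we use the discrepancy to show that certain idempotents of the Burnside ring are sent to zero.

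\subsection{Applications}

Taking $F$ to be empty answers the question above.

\begin{cor}\label{cor:fpp}
A group $G$ fixes a point in every finite $E$-acyclic $G$-complex if and only if it has an $E$-Lefschetz normal subgroup of prime power index.
\end{cor}
\begin{proof}
If $H$ is such a subgroup, of $q$-power index, then $\chi(X^G)\equiv\chi(X^H)=1\pmod q$, so $X^G$ is nonempty. If there is no such subgroup, then $G$ is not $E$-Smith, and $m=1$ by Theorem \ref{thm:main}(2). Hence part (3) applies to $F=\emptyset$.
\end{proof}

The $\KU$-Smith groups are the cyclic groups of prime power order (Proposition \ref{prop:smith}). We obtain:

\begin{cor}\label{cor:KU}
A group $G$ acts without fixed points on a nonempty finite complex $X$ with $\widetilde{\KU}{}^*(X)=0$ if and only if there is no series $P\trianglelefteq H\trianglelefteq G$ with $P$ cyclic of prime power order, $H/P$ cyclic, and $G/H$ of prime power order.
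\end{cor}

For example, the symmetric group $\Sigma_4$ and the abelian group $C_2^3\times C_3^3$ have such actions, although both fix a point in every finite $\Z$-acyclic complex. The alternating group $A_4$ has no such action, although it acts without fixed points on the rationally acyclic space $\mathbb{RP}^2$.

\begin{rmk}
Let $R$ be any nonzero $\bE_\infty$-ring. Clausen--Mathew--Naumann--Noel \cite{CMNN} say that \emph{Swan induction} holds for a collection of subgroups of $G$ if the unit of $K_0(\Fun(BG,\Perf(R)))\otimes\Q$ is a sum of classes induced from those subgroups. Theorem \ref{thm:main} shows that this holds for the $R$-Lefschetz subgroups. Indeed, any other subgroup $H$ acts on a pointed finite complex $X$ with $R\otimes X=0$ and $\chi(X^H)\neq 1$. In the notation of \S\ref{sub:burnside}, this forces $e_H$ to vanish by (B1), and the claim follows from (B3).
\end{rmk}

\subsection{Acknowledgments}

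The shape of Theorem \ref{thm:main} is taken from \cite{Oliver}, and the use of deflations from \cite{Yuan}; see also \cite{BMS}, and \cite{Sub} for an extension of Yuan's theorem in another direction. Lemma \ref{lem:inputs}(2) is an argument from \cite{CMNN}, where the analogue of Proposition \ref{prop:vanish} for Morava $E$-theory is proved at $p=2$ and conjectured at odd primes. For finite sets, formula \eqref{eq:lower} is a case of Bouc's calculation of deflations \cite{Bouc}. The idempotents in \S\ref{sub:large} are Jeff Smith's \cite[Appendix C]{Rav}, and Kuhn--Lloyd \cite{KL} applied them to fixed point theory. In \S\ref{sub:descent} we combine Quillen's method for filtered rings \cite{Quillen} with the Hopkins--Smith method for constructing self-maps \cite{HS}. The operation in \S\ref{sub:cong} is modeled on the $p$-derivation of Carmeli--Schlank--Yanovski \cite{CSY22}.

\section{Deflations in semiadditive $K$-theory}\label{sec:defl}

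The goal of this section is Corollary \ref{cor:mono}, a vanishing statement for the Grothendieck group of compact $T(k)$-local spectra with a group action. After some recollections (\S\ref{sub:burnside}), we introduce deflations for $T(k)$-local $\MU$-modules (\S\ref{sub:defl}). The example in \S\ref{sub:lower} explains what they can prove on their own, and \S\ref{sub:large} supplies the missing input. Finally, \S\ref{sub:descent} descends from $\MU$ to the sphere. We fix a prime $p$ throughout the section.

\subsection{Burnside rings and Grothendieck groups}\label{sub:burnside}

Let $\Omega(G)$ be the Burnside ring of $G$. The marks $\phi_H(T)=|T^H|$ identify $\Omega(G)\otimes\Q$ with a product of copies of $\Q$, one for each conjugacy class of subgroups. Let $e_G$ be the idempotent with $\phi_G(e_G)=1$ and all other marks zero. The following are checked on marks.
\begin{enumerate}
\item[(B1)] For $b\in\Omega(G)$ we have $b\,e_G=\phi_G(b)\,e_G$.
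\item[(B2)] For a homomorphism $f:H\to G$, we have $e_H\cdot f^*e_G=e_H$ if $f$ is onto, and $f^*e_G=0$ otherwise.
\item[(B3)] We have $1=\sum_{H\leq G}\frac{|H|}{|G|}\Ind_H^G e_H$.
\end{enumerate}

A full stable subcategory is \emph{dense} if every object is a retract of one of its objects. We call $\cD'\to\cD\to\cD''$ a \emph{localization sequence} if $\cD'$ is thick in $\cD$ and the Verdier quotient $\cD/\cD'$ embeds as a dense subcategory of $\cD''$. By \cite{Neeman}, such a sequence arises on compact objects whenever a compactly generated stable $\infty$-category is localized away from a set of compact objects. We use two consequences of Thomason's classification of dense subcategories \cite{Thomason}.
\begin{enumerate}
\item[(T1)] For a localization sequence, $K_0(\cD')\to K_0(\cD)\to K_0(\cD'')$ is exact.
\item[(T2)] A dense subcategory $\cT\subset\cD$, closed under equivalence, contains every object whose class lies in the image of $K_0(\cT)\to K_0(\cD)$.
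\end{enumerate}

\begin{ntn}
Suppose that finite $G$-sets act on $\cD$ by a tensor product, so that $K_0(\cD)$ is an $\Omega(G)$-module. We say that \emph{$e_G$ kills $\cD$} if $e_G\cdot(K_0(\cD)\otimes\Q)=0$.
\end{ntn}

By (T1), if $e_G$ kills the outer terms of a localization sequence compatible with the action, then it kills the middle term.

We will also need two classical facts. First, $e_G$ kills $\Perf(\Q[G])$ when $G$ is not cyclic, because the character of a virtual $G$-set is given by its marks at cyclic subgroups. Second, a finitely generated projective module over $\Z_{(p)}[G]$ or $\Z_p[G]$ is determined by its character, and this character vanishes on elements of order divisible by $p$ \cite[\S 32]{CR}.

\subsection{Deflations from categories}\label{sub:defl}

Fix $1\leq k<\infty$. Let $S=L_{T(k)}\MU$, and let $\cC$ be the $\infty$-category of dualizable $T(k)$-local $S$-modules. Since $T(k)$-local spectra are $1$-semiadditive \cite{Kuhn}, $\cC$ is closed under colimits indexed by finite groupoids \cite[\S 2.5]{CSY21}. We write $S[B]$ for the colimit of the constant diagram $S$ over a space $B$.

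\begin{cnstr}[cf.\ {\cite[\S 2.4]{Yuan}}]
Set
\[
R_k(G)=K_0(\Fun(BG,\cC))\otimes\Q.
\]
A homomorphism $f:H\to G$ induces a ring map $f^*:R_k(G)\to R_k(H)$ by restriction, and an additive map $f_!:R_k(H)\to R_k(G)$ by left Kan extension. Both are functorial in $f$, and they satisfy the projection formula $f_!(x\cdot f^*y)=f_!(x)\cdot y$. When $f$ is onto, $f_!$ is given by homotopy orbits for the kernel and is called \emph{deflation}.
\end{cnstr}

The ring maps $\Omega(G)\otimes\Q\to R_k(G)$ given by $T\mapsto S[T]$ commute with all restrictions and with induction from subgroups. We keep the notation $e_G$ for the image of $e_G$.

\begin{lem}\label{lem:inputs}\hfill
\begin{enumerate}
\item If $A$ is abelian with Sylow $p$-subgroup $A_p$, then $S[BA]$ is a free $S$-module on $|A_p|^k$ generators of even degree.
\item If $G$ is nonabelian, then $e_G=0$ in $R_k(G)$.
\item If $G=C_\ell\times C_\ell$ for a prime $\ell\neq p$, then $e_G=0$ in $R_k(G)$.
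\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $S\simeq L_{K(k)}\MU$, and $\pi_*S$ is the completion of $v_k^{-1}\MU_*$ at the ideal $I_k=(p,v_1,\dots,v_{k-1})$ \cite{Hovey}. For $A$ cyclic of order $a$, the series $[a](x)$ is congruent modulo $I_k$ to a unit times $x^{|A_p|^k}$. By the Gysin sequence and Weierstrass preparation, $S^*(BA)=S^*[[x]]/[a](x)$ is free of rank $|A_p|^k$ on even generators. The claim follows by duality and by taking tensor products.

(2) Let $V$ be an irreducible complex representation of dimension at least $2$. The powers of the first Chern class of the tautological bundle on $\mathbb{P}(V)_{hG}$ define a map
\[
\bigoplus_{0\leq i<\dim V}\Sigma^{-2i}S\to S^{\mathbb{P}(V)}
\]
in $\Fun(BG,\cC)$, which is an equivalence on underlying modules. The class of the target is the alternating sum of the $G$-sets of cells of $\mathbb{P}(V)$. Since $\mathbb{P}(V)^G$ is empty, (B1) gives $\dim V\cdot e_G=0$.

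(3) Let $I(T)$ be the fiber of $S[T]\to S$. As $\ell$ is invertible, the map $I(G)\to\bigoplus_C I(G/C)$ is an isomorphism on homotopy groups, where $C$ runs over the $\ell+1$ subgroups of order $\ell$. Multiplying the classes of the two sides by $e_G$ gives $-e_G=-(\ell+1)e_G$.
\end{proof}

Deflations can now be computed one subgroup at a time.

\begin{lem}\label{lem:weights}
Let $f:\Gamma\to G$ be a homomorphism, and define the \emph{weight} of a subgroup $H\leq\Gamma$ by
\[
w(H)=\frac{|H|}{|G|}\,e_G\cdot(f|_H)_!(e_H)\in R_k(G).
\]
\begin{enumerate}
\item The weight is invariant under conjugation by $\ker f$. It vanishes unless $H$ is abelian and $f(H)=G$.
\item For $L\leq\Gamma$, we have $\sum_{H\leq L}w(H)=\frac{|L|}{|G|}\,e_G\cdot(f|_L)_!(1)$.
\item If $f|_L$ is isomorphic to a projection $G\times A\to G$ with $A$ abelian, then this sum is $|A|\,|A_p|^k\,e_G$.
\end{enumerate}
\end{lem}
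\begin{proof}
Conjugation by an element of $\ker f$ is an isomorphism over $G$, so it preserves weights. The vanishing follows from Lemma \ref{lem:inputs}(2), and from the projection formula together with (B2). Part (2) is obtained by applying $(f|_L)_!$ to (B3). For (3), note that $(f|_L)_!(1)$ is the class of $S[BA]$ with trivial action, and use Lemma \ref{lem:inputs}(1).
\end{proof}

\subsection{Lowering the rank}\label{sub:lower}

Take $G=C_p^j$, and let $f$ be the projection from $\Gamma=G\times C_p$. The subgroups which map onto $G$ are $\Gamma$ itself and the graphs of the $p^j$ homomorphisms $G\to C_p$. Each graph has weight $e_G$, so Lemma \ref{lem:weights}(3) gives
\begin{equation}\label{eq:lower}
p\,e_G\cdot f_!(e_{G\times C_p})=(p^{k+1}-p^j)\,e_G.
\end{equation}
Thus, for $j\geq k+2$, the vanishing of $e_{C_p^{j+1}}$ implies the vanishing of $e_{C_p^j}$.

\begin{exm}
For $\Fin$ in place of $\cC$, the colimit of a point over $BC_p$ is a point, and \eqref{eq:lower} holds in the Burnside ring with $k=0$. For $j=1$, it says that $e_{C_p\times C_p}$ has zero deflation. This class is nevertheless nonzero: it spans the kernel of the map from the Burnside ring, of rank $p+3$, to the rational representation ring, of rank $p+2$. The same difference of ranks is behind the failure of the Galois property in \cite[\S 3.2]{Yuan}.
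\end{exm}

The example shows that deflations alone cannot force any $e_G$ to vanish. They reduce us to proving the vanishing in a single rank, which may be as large as we like.

\subsection{A group of large rank}\label{sub:large}

We will construct an object on which $e_G$ takes a value that is not an integer, and then apply a Schur functor to it.

\begin{cnstr}
Let $r=2k+1$, let $G$ and $M_0$ be two copies of $\F_p^r\oplus\F_p^r$, and let $M_1$ be the additive group of $r\times r$ matrices over $\F_p$. For $g=(u,v)\in G$ and $B\in M_1$, put $\beta(g,B)=(Bu,B^{T}v)\in M_0$. Let $G$ act on $M=M_0\oplus M_1$ by
\[
g\cdot(y,B)=(y+\beta(g,B),B).
\]
Define $Y=S[BM]\in\Fun(BG,\cC)$, and
\[
c=\frac{|M_0|^{k+1}}{|M|}=p^{2rk-r^2}=p^{-r}.
\]
\end{cnstr}

\begin{lem}\label{lem:abelian}
An abelian subgroup $H\leq M^j\rtimes G$ which maps onto $G$ is contained in $M_0^j\times G$.
\end{lem}
\begin{proof}
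By projecting to each factor, we may assume that $j=1$. Elements $(y,B,g)$ and $(y',B',g')$ commute exactly when $\beta(g,B')=\beta(g',B)$. For $g=(u,0)$ and $g'=(0,v)$, this reads $(B'u,0)=(0,B^Tv)$, so both sides vanish. Every $v$ occurs in $H$, so an element of $H$ over $\F_p^r\oplus 0$ has $B=0$. By symmetry, the same holds over $0\oplus\F_p^r$. These elements generate $H$, and $(y,B,g)\mapsto B$ is a homomorphism.
\end{proof}

Write $\cyc(\sigma)$ for the number of cycles of a permutation $\sigma$, fixed points included.

\begin{lem}\label{lem:cycles}
If $C\leq\Sigma_d$ is cyclic of order prime to $p$, then
\[
e_G\cdot[(Y^{\otimes d})_{hC}]=\frac{1}{|C|}\sum_{\sigma\in C}c^{\cyc(\sigma)}\,e_G.
\]
\end{lem}
\begin{proof}
Let $f$ be the projection from $\Gamma=M^d\rtimes(G\times C)$ to $G$, so that $f_!(1)=[(Y^{\otimes d})_{hC}]$. By Lemma \ref{lem:weights}, the left side of the formula, multiplied by $|M|^d|C|$, is the total weight of the abelian subgroups $H\leq\Gamma$ which map onto $G$.

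Write such a subgroup as $H_p\times H'$, with $H_p$ a $p$-group and $H'$ of order prime to $p$. Then $H'$ lies in $M^d\rtimes C$. By the Schur--Zassenhaus theorem, it is conjugate under $M^d$ to a unique subgroup $D\leq C$. Suppose that $D$ has $j$ orbits on $\{1,\dots,d\}$. Then $(M^d)^D\cong M^j$, so $D$ has $|M|^{d-j}$ conjugates under $M^d$, and they all contribute the same weight.

It remains to count the subgroups with $H'=D$. For these, $H_p$ lies in the centralizer $M^j\rtimes G$ of $D$ in $M^d\rtimes G$, and hence in $M_0^j\times G$ by Lemma \ref{lem:abelian}. For each $D'\leq D$, Lemma \ref{lem:weights}(3) shows that the subgroups of $M_0^j\times G\times D'$ have total weight $|M_0|^{j(k+1)}|D'|\,e_G$. By M\"obius inversion, those with $H'=D$ have total weight $|M_0|^{j(k+1)}\varphi(|D|)\,e_G$, where $\varphi$ is Euler's function.

Each of the $\varphi(|D|)$ generators of $D$ has $j$ cycles. The total weight is therefore
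\[
\sum_{\sigma\in C}|M|^{d-\cyc(\sigma)}|M_0|^{(k+1)\cyc(\sigma)}\,e_G=|M|^d\sum_{\sigma\in C}c^{\cyc(\sigma)}\,e_G.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:vanish}
We have $e_W=0$ in $R_k(W)$, unless $W$ is abelian and has a $p$-subgroup of rank at most $k$ with cyclic quotient.
\end{prop}
\begin{proof}
We first show that $e_G=0$ for the group $G=C_p^{4k+2}$ above. The homotopy category of $\Fun(BG,\cC)$ is $\Z_p$-linear and idempotent complete. Hence every finitely generated projective right $\Z_p[\Sigma_d]$-module $P$ determines an object $P\otimes_{\Sigma_d}Y^{\otimes d}$, additively in $P$. We claim that
\begin{equation}\label{eq:schur}
e_G\cdot[P\otimes_{\Sigma_d}Y^{\otimes d}]=\frac{1}{d!}\sum_{\sigma\in\Sigma_d}\chi_P(\sigma)\,c^{\cyc(\sigma)}\,e_G,
\end{equation}
where $\chi_P$ is the character of $P$. For the permutation module on the cosets of a cyclic subgroup of order prime to $p$, this is Lemma \ref{lem:cycles}. The characters of these modules span the rational class functions which vanish on elements of order divisible by $p$, since they are triangular with respect to the order of elements. As projective modules are determined by their characters, \eqref{eq:schur} holds for all $P$.

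Now let $a=|M|^k+1$, and consider the partition
\[
\lambda=\bigl((p-1)a,\ (p-1)(a-1),\ \dots,\ p-1\bigr),\qquad d=|\lambda|.
\]
Its hook lengths $h(i,j)$ are all of the form $pu-v$ with $1\leq v\leq p-1$. Dividing the Young symmetrizer of $\lambda$ by their product thus gives an idempotent $\epsilon\in\Z_p[\Sigma_d]$. The module $P=\epsilon\Z_p[\Sigma_d]$ is projective, and its character is the irreducible character $\chi_\lambda$.

By Lemma \ref{lem:inputs}(1), $Y$ is free on $a-1$ generators of even degree. The element $\epsilon$ has as a factor the antisymmetrizer of a column of length $a$, so it acts by zero on $\pi_*Y^{\otimes d}$. Therefore $P\otimes_{\Sigma_d}Y^{\otimes d}=0$. By the hook content formula \cite[I.3, Example 4]{Mac}, equation \eqref{eq:schur} becomes
\[
0=\prod_{(i,j)\in\lambda}\frac{c+j-i}{h(i,j)}\cdot e_G.
\]
The product is nonzero because $c$ is not an integer, so $e_G=0$.

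Applying \eqref{eq:lower} repeatedly, we find that $e_{C_p^{k+2}}=0$. By (B2) and Lemma \ref{lem:inputs}, a group $W$ with $e_W\neq 0$ is therefore abelian, and has no quotient of the form $C_p^{k+2}$ or $C_\ell^2$ with $\ell\neq p$. Such a group has the stated form.
\end{proof}

\subsection{Removing the orientation}\label{sub:descent}

Let $\cD$ be a small idempotent complete stable $\infty$-category. For an $\bE_1$-ring $R$, write $\cD\otimes R$ for the compact left $R$-modules in $\Ind(\cD)$.

\begin{prop}\label{prop:descent}
Suppose that the identity of every object of $\cD$ is killed by a power of $p$. Then the kernel of $K_0(\cD)\to K_0(\cD\otimes\MU)$ is $p$-power torsion.
\end{prop}
\begin{proof}
The ring $\MU$ is the colimit of Ravenel's $\bE_2$-rings $\bS=X(1)\to X(2)\to\cdots$, and $K_0(\cD\otimes -)$ commutes with filtered colimits. So we set $R=X(i)$, $R'=X(i+1)$ and $\cA=\cD\otimes R$, and show that the kernel of $K_0(\cA)\to K_0(\cD\otimes R')$ is $p$-power torsion.

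\emph{A filtration.} By \cite{Beardsley}, $R'$ is obtained from $R$ by attaching an $\bE_1$-$R$-algebra cell along a class $\alpha\in\pi_{2i-1}R$. In other words, it is the pushout of the two maps to $R$ from the free algebra on a class of degree $2i-1$ which send the generator to $\alpha$ and to $0$. Form the same pushout in increasingly filtered algebras, with $R$ in filtration $0$ and the generator in filtration $1$. The result $\widetilde R$ vanishes in negative filtrations and has colimit $R'$. The two maps agree on associated graded rings, so
\[
\gr\widetilde R\simeq R\otimes\bS[t],
\]
where $\bS[t]$ is the free graded $\bE_1$-ring on a class of degree $2i$ and weight $1$.

For a filtered or graded object $Z$, put $Z(j)_n=Z_{n-j}$. In the filtered case, let $s:Z(1)\to Z$ be the structure map. Since $\bS[t]$ is free and $t$ has even degree, $t$ extends to a map of bimodules $\Sigma^{2i}\bS[t](1)\to\bS[t]$. It therefore defines a natural self-map of every graded $\gr\widetilde R$-module, which is central in its bigraded ring of endomorphisms.

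Let $\cB$ be the compact $\widetilde R$-modules in filtered objects of $\Ind(\cD)$. This is the thick subcategory generated by the objects $\widetilde R\otimes D(j)$ with $D\in\cD$. By checking on these generators, we see that every $Z\in\cB$ has the following properties: its identity is killed by a power of $p$; each $Z_j$ lies in $\cA$; we have $Z_j=0$ for $j\ll 0$; and $(\gr Z)/t$ is concentrated in finitely many weights. Thus, if
\[
h_Z=\sum_j[Z_j]\,z^j\in K_0(\cA)((z)),
\]
then $(1-z)^2h_Z=h_{(\gr Z)/t}$ is a Laurent polynomial. Evaluating it at $z=1$ defines a homomorphism $\rho:K_0(\cB)\to K_0(\cA)$ with $\rho[\widetilde R\otimes_RQ]=[Q]$ for $Q\in\cA$.

The colimit functor is the localization which inverts $s$. It gives a localization sequence
\[
\cN\to\cB\to\cD\otimes R',
\]
where $\cN$ consists of the objects with zero colimit. If $[Q]$ vanishes in $K_0(\cD\otimes R')$, then (T1) shows that $[\widetilde R\otimes_RQ]=[Z]$ for some $Z\in\cN$, and so $[Q]=\rho[Z]$. It therefore suffices to show that $\rho[Z]$ is $p$-power torsion for $Z\in\cN$.

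\emph{A self-map.} By compactness, $s^a$ is null on $Z$ for some $a$. Choose $b$ such that $p^b$ is null on $Z$. The mapping spectra $\cE_j=\hom(Z(j),Z)$ form a filtered ring, whose associated graded is the graded endomorphism ring of $\gr Z$. The spectral sequence of $\cE$ is multiplicative, its pages are killed by $p^b$, and $t$ is a central element of its first page. If $x$ is a central class of even degree on the $r$th page, then
\[
d_r(x^{p^b})=p^b\,x^{p^b-1}d_r(x)=0,
\]
and $x^{p^b}$ is central on the next page. Hence $t^N$ survives $d_1,\dots,d_a$, where $N=p^{ab}$. This means that its boundary in $\pi_*\cE$ is divisible by $s^a$, so the boundary is zero. Thus $t^N$ lifts to a map
\[
v:\Sigma^{2iN}Z(N)\to Z.
\]

Let $Z'$ be the cofiber of $v$. Then $\gr Z'=(\gr Z)/t^N$ is concentrated in finitely many weights, and $Z'$ has zero colimit. It follows that $Z'_j=0$ for $j\gg 0$, so that $h_{Z'}=(1-z^N)h_Z$ is a Laurent polynomial. Evaluating the identity
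\[
(1-z)\,h_{Z'}=(1+z+\dots+z^{N-1})\cdot(1-z)^2h_Z
\]
at $z=1$ gives $N\rho[Z]=0$.
\end{proof}

\begin{cor}\label{cor:mono}
Let $\cM_k(W)$ denote the compact objects of $\Fun(BW,\Sp_{T(k)})$. Then $e_W$ kills $\cM_k(W)$, unless $W$ is abelian and has a $p$-subgroup of rank at most $k$ with cyclic quotient.
\end{cor}
\begin{proof}
The $\infty$-category $\Fun(BW,\Sp_{T(k)})$ is compactly generated by the free $W$-object on the localization of a finite spectrum of type $k$. This generator is killed by a power of $p$, so Proposition \ref{prop:descent} gives an injection of $\Omega(W)$-modules
\[
K_0(\cM_k(W))\otimes\Q\to K_0(\cM_k(W)\otimes\MU)\otimes\Q.
\]
Now $\cM_k(W)\otimes\MU$ consists of the compact objects of $\Fun(BW,\Mod_S(\Sp_{T(k)}))$. Tensoring with dualizable objects preserves compactness, so $\Omega(W)$ acts on the target through $R_k(W)$. We conclude by Proposition \ref{prop:vanish}.
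\end{proof}

\section{The fixed sets of acyclic complexes}\label{sec:fixed}

We first recall some standard facts. By the thick subcategory theorem \cite{HS}, every proper thick subcategory of finite spectra has the form
\[
\{X : X \text{ is $K(n_p)$-acyclic at $p$, for every prime $p$}\}
\]
for unique $n_p\in\{0,1,\dots,\infty\}$. A finite $K(n)$-acyclic spectrum is $K(j)$-acyclic for all $j\leq n$, and in particular rationally acyclic. We write $n_p(E)$ for the numbers attached to the finite $E$-acyclic spectra.

Write $\rchi=\chi-1$ for the reduced Euler characteristic. A double unreduced suspension makes an $E$-acyclic $G$-complex pointed without changing $\chi(X^G)$. Taking wedges and suspensions then shows that the integers $\rchi(X^G)$ form a subgroup $m_E(G)\Z$ of $\Z$. This is the first assertion of Theorem \ref{thm:main}.

Let $\Sp^G_{\fin}$ be the $\infty$-category of genuine $G$-spectra of the form $\Sigma^{-U}\Sigma^\infty X$, with $X$ a pointed finite $G$-complex and $U$ a representation. It is stable, closed under smash products, and dense in the compact $G$-spectra. The geometric fixed points of such an object are $\Sigma^{-U^H}\Sigma^\infty X^H$. Hence $m_E(G)\Z$ is also the set of integers $\chi(\Phi^GX)$, where $X\in\Sp^G_{\fin}$ has $E$-acyclic underlying spectrum.

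The main case of Theorem \ref{thm:main}(1) is the following:

\begin{prop}\label{prop:main}
Let $p$ be a prime and $0\leq n\leq\infty$. If $G$ is not $K(n)$-Lefschetz, then $m_{K(n)}(G)\neq 0$.
\end{prop}
\begin{proof}
Let $\cI\subset\Sp^G_{\fin}$ be the thick ideal of objects with $K(n)$-acyclic underlying spectrum. Let $\Lambda$ be the finite localization of the equivariant sphere away from $\cI$, and let $\cQ$ be the compact $\Lambda$-modules. We have a localization sequence
\[
\cI\to\Sp^G_{\fin}\to\cQ.
\]
Suppose that $e_G$ kills $\cQ$. Then some nonzero multiple $Ne_G\in\Omega(G)$ maps to zero in $K_0(\cQ)$. By (T1), its image in $K_0(\Sp^G_{\fin})$ is the class of an object $X\in\cI$, and $\chi(\Phi^GX)=N\neq 0$. So we assume that $e_G$ does not kill $\cQ$, and show that $G$ is $K(n)$-Lefschetz.

\emph{Filtering by isotropy.} List the conjugacy classes of subgroups by increasing order, and filter $\cQ$ by the thick subcategories generated by the corresponding objects $\Lambda\otimes G/H_+$. Put $W=N_G(H)/H$. The subquotient belonging to $H$ is generated by $\Lambda\otimes G/H_+$. Since the proper subgroups of $H$ have been killed, the endomorphism spectrum of this generator is $\Phi^H(\Lambda\otimes G/H_+)=\Phi^H\Lambda\otimes W_+$. Thus $\Phi^H$ embeds the subquotient densely in
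\[
\Perf((\Phi^H\Lambda)[W]),
\]
on which a finite $G$-set $T$ acts by tensoring with the $W$-set $T^H$. Here $W$ acts trivially on $\Phi^H\Lambda$, because the latter is an idempotent algebra.

The mark of $T^H$ at a subgroup $L/H\leq W$ is $|T^L|$. So $e_G$ acts as zero if $H$ is not normal, and as $e_W$ if it is. By (T1), there is a normal subgroup $H$ such that $e_W$ does not kill $\Perf((\Phi^H\Lambda)[W])$, where now $W=G/H$.

\emph{Identifying $\Phi^H\Lambda$.} The functor $\Phi^H$ is symmetric monoidal and preserves colimits. Therefore $\Phi^H\Lambda$ is the finite localization of $\bS$ away from the thick subcategory generated by $\Phi^H(\cI)$. This subcategory is proper, as $\Phi^H\Lambda\neq 0$. It contains every finite $K(n)$-acyclic spectrum, as one sees by using trivial actions. It therefore consists of the finite $K(k)$-acyclic spectra, for some $0\leq k\leq n$. Thus $\Phi^H\Lambda=L_k^f\bS_{(p)}$, where $L^f_\infty$ is the identity.

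If $X$ is a pointed finite $K(n)$-acyclic $H$-complex, then $X^H$ is a wedge summand of $(G_+\wedge_HX)^H$. We conclude that
\begin{equation}\label{eq:smithH}
X^H\text{ is $K(k)$-acyclic for every such }X.
\end{equation}

\emph{Filtering by height.} We claim that, for some finite $j\leq k$, the group $W$ is abelian and has a $p$-subgroup $A$ of rank at most $j$ with $W/A$ cyclic.

If $k=\infty$, then $K_0(\bS_{(p)}[W])=K_0(\Z_{(p)}[W])$ embeds in $K_0(\Q[W])$. So $W$ is cyclic, and we take $j=0$. If $k<\infty$, we use the localization sequences
\[
\cM_j(W)\to\Perf(L_j^f\bS_{(p)}[W])\to\Perf(L_{j-1}^f\bS_{(p)}[W]),\qquad 1\leq j\leq k.
\]
They come from the equivalence between $\Sp_{T(j)}$ and the $L_{j-1}^f$-acyclic $L_j^f$-local spectra \cite[Theorem 3.3]{Bousfield}. By (T1), $e_W$ fails to kill either $\Perf(\Q[W])$ or some $\cM_j(W)$. In the first case $W$ is cyclic, and in the second case the claim is Corollary \ref{cor:mono}.

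Let $P\trianglelefteq G$ be the preimage of $A$, so that $G/P$ is cyclic. If $X$ is a finite $K(n)$-acyclic $P$-complex, then \eqref{eq:smithH}, applied to its unreduced suspension, shows that $X^H$ is $K(j)$-acyclic. By Theorem \ref{thm:smith}, $X^P=(X^H)^A$ is rationally acyclic. So $P$ is $K(n)$-Smith, and $G$ is $K(n)$-Lefschetz.
\end{proof}

To pass to a general $E$, we combine the primes.

\begin{lem}\label{lem:primes}
Suppose that for each prime $p$ we are given a pointed finite $K(n_p(E))$-acyclic $G$-complex $X_p$. Then $\bigwedge_{p\in\Pi}X_p$ is $E$-acyclic for some finite set of primes $\Pi$.
\end{lem}
\begin{proof}
The complex $X_2$ is rationally acyclic, so it is $\F_p$-acyclic for all but finitely many $p$. Let $\Pi$ consist of $2$ and the exceptional primes, and use the K\"unneth formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Suppose that $P\trianglelefteq G$ is $E$-Smith with $G/P$ cyclic, and let $X$ be $E$-acyclic. The Lefschetz formula for a generator of $G/P$, acting on $X^P$, gives $\chi(X^G)=1$.

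Conversely, suppose that $G$ is not $E$-Lefschetz. Every $K(n_p(E))$-Smith group is $E$-Smith, so $G$ is not $K(n_p(E))$-Lefschetz for any $p$. Proposition \ref{prop:main} gives complexes $X_p$ as in Lemma \ref{lem:primes}, with $\rchi(X_p^G)\neq 0$. Since $\rchi$ is multiplicative for smash products, $m_E(G)\neq 0$.
\end{proof}

\subsection{Congruences}\label{sub:cong}

The prime divisors of $m_E(G)$ are controlled by the deflation for finite sets, namely the passage to strict orbits.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Put $H=O^q(G)$. If $H$ is $E$-Lefschetz, then $\chi(X^G)\equiv\chi(X^H)=1\pmod q$ for every finite $E$-acyclic $G$-complex $X$, so $q$ divides $m_E(G)$.

Otherwise, $c=m_E(H)$ is nonzero by part (1). Choose a pointed finite $E$-acyclic $H$-complex $X$ with $\rchi(X^H)=c$, and consider the finite $H$-complex
\[
Z=X^{\wedge q}/C_q.
\]
It contains the diagonal copy of $X$, and the quotient by this copy is the homotopy orbit space $(X^{\wedge q}/X)_{hC_q}$, formed in pointed spaces. Hence $Z$ is $E$-acyclic.

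Every homomorphism $H\to C_q$ is trivial, so a $C_q$-orbit which is stable under $H$ is fixed pointwise. Therefore $Z^H=(X^H)^{\wedge q}/C_q$, and
\[
\rchi(Z^H)=\frac{c^q+(q-1)c}{q}=c\cdot\frac{c^{q-1}+q-1}{q}.
\]
This must be a multiple of $c$, which is impossible if $q$ divides $c$. So $c$ is prime to $q$.

Finally, the multiplicative induction $\bigwedge_{G/H}X$ is a finite $E$-acyclic $G$-complex whose $G$-fixed set is $X^H$. Thus $m_E(G)$ divides $c$, and is prime to $q$.
\end{proof}

\subsection{Prescribing the fixed set}

We first realize fixed sets stably, and then return to spaces by taking a complement in a sphere.

\begin{lem}\label{lem:stable}
Suppose that $G$ is not $E$-Smith. Then every finite spectrum with Euler characteristic in $m_E(G)\Z$ is equivalent to $\Phi^GX$, for some $X\in\Sp^G_{\fin}$ with $E$-acyclic underlying spectrum.
\end{lem}
\begin{proof}
Let $\cT$ be the full subcategory of finite spectra which arise in this way. For $X,X'\in\Sp^G_{\fin}$, we have
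\[
[\Phi^GX,\Phi^GX']=\colim_{V^G=0}\,[X,S^V\wedge X']^G.
\]
Smashing with $S^V$ changes neither $\Phi^GX'$ nor the acyclicity of $X'$. So every map in $\cT$ lifts, and $\cT$ is closed under cofibers as well as shifts. By hypothesis, $\cT$ contains a spectrum which is not rationally acyclic. It is therefore dense by the thick subcategory theorem, and we conclude by (T2).
\end{proof}

For a subcomplex $F$ of a simplicial complex $\Theta$, let $\Theta\div F$ be the subcomplex of the barycentric subdivision spanned by the barycenters of the simplices not in $F$. It is a deformation retract of $\Theta\setminus F$, and its own complement deformation retracts onto $F$. These retractions are equivariant for any simplicial action preserving $F$. Note also that the fixed set of a $G$-complex can be replaced by any homotopy equivalent complex, by forming a pushout, without changing the $G$-homotopy type.

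\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
The condition on $\chi(F)$ is necessary by the definition of $m=m_E(G)$. Suppose that it holds. We may assume that $F$ is a proper subcomplex of a simplicial sphere $\Theta_0$. Put
\[
\Theta_j=\Theta_0*S^{j-1},\qquad F_j=\Theta_j\div F.
\]
Then $F_j$ is homotopy equivalent to the $j$-fold suspension of $F_0$, and $\rchi(F_0)=\pm\rchi(F)\in m\Z$ by Alexander duality.

By Lemma \ref{lem:stable}, there is a pointed finite $E$-acyclic $G$-complex $Z$ whose fixed set is stably equivalent to a suspension of $F_0$. After suspending $Z$ often enough, the Freudenthal and Whitehead theorems give $Z^G\simeq F_j$ for some $j$, and we may arrange that $Z^G=F_j$.

We may also take $Z$ to be a simplicial $G$-complex with $Z^G=F_j$ as a subcomplex. To do this, attach the remaining orbits of cells one at a time, along simplicial approximations and using simplicial mapping cones, as in \cite[Theorem 2C.5]{Hatcher}. This creates no new fixed points. After a barycentric subdivision of $Z$ and of the triangulation of $\Theta_j$, the subcomplex $Z^G$ is full, and no simplex of $Z$ has two vertices in the same orbit.

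Let $O_1,\dots,O_l$ be the orbits of vertices of $Z$ which have more than one element, and let $\partial\Delta(O_i)$ be the boundary of the simplex on $O_i$. Each simplex of $Z$ is the join of a simplex of $Z^G$ with at most one vertex from each $O_i$. So $Z$ is an invariant subcomplex of the sphere
\[
\Theta=\Theta_j*\partial\Delta(O_1)*\dots*\partial\Delta(O_l).
\]
The group $G$ has no fixed points on $\partial\Delta(O_i)$, so $\Theta^G=\Theta_j$.

Now put $X=\Theta\div Z$. Up to a shift, $X$ is Spanier--Whitehead dual to $Z$. Thick subcategories of finite spectra are closed under duality, so $X$ is $E$-acyclic. Its fixed set is
\[
X^G\simeq(\Theta\setminus Z)^G=\Theta_j\setminus F_j\simeq F,
\]
and a pushout makes it equal to $F$.
\end{proof}

\subsection{Smith groups}\label{sub:smith}

It remains to justify the descriptions of Smith groups given in the introduction. Together with Theorem \ref{thm:smith}, the following result lists the abelian ones for every $E$. For $n=\infty$, every $p$-group is $K(n)$-Smith by Smith's theorem.

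\begin{prop}\label{prop:smith}\hfill
\begin{enumerate}
\item A group is $E$-Smith if and only if it is $K(n_p(E))$-Smith for some prime $p$.
\item A $K(n)$-Smith group is a $p$-group, and is generated by at most $n$ elements.
\item The $K(1)$-Smith groups are the cyclic $p$-groups. The $\KU$-Smith groups are the cyclic groups of prime power order.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), one direction is immediate. For the other, suppose that $P$ is not $K(n_p(E))$-Smith for any $p$. Choose pointed complexes $X_p$ whose $P$-fixed sets are not rationally acyclic, and apply Lemma \ref{lem:primes}.

For (2), let $L$ be a Sylow $p$-subgroup of a $K(n)$-Smith group $P$. The $P$-set $P/L$ defines a self-map of the equivariant sphere spectrum, whose underlying degree is prime to $p$. Its cofiber thus has $K(n)$-acyclic underlying spectrum. If $L\neq P$, then the map has degree zero on $\Phi^P$, so the geometric fixed points of the cofiber are not rationally acyclic. Hence $L=P$. Next, a quotient of a Smith group is Smith, by inflation. When $n<\infty$, Theorem \ref{thm:smith} therefore shows that the Frattini quotient of $P$ has rank at most $n$.

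Part (3) follows from (1), (2) and Theorem \ref{thm:smith}, since $n_p(\KU)=1$ for all $p$.
\end{proof}

\end{document}
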